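# Short proofs for online resource allocation under horizon uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balseiro, Kroer and Kumar analysed online resource allocation when the number of requests is known only to lie in a window $[\tau_1,\tau_2]$. We give short, self-contained proofs of their performance guarantee, their impossibility theorem and their theorem on optimal schedules, with the original constants and in the original generality. As a by-product we close the gap they left open: with $L=\ln(\tau_2/\tau_1)$, the optimal asymptotic competitive ratio is $(1+o(1))(\ln L)/L$.

## 1. Known results and what is new

The main result of Balseiro, Kroer and Kumar [1] has two sides. Their Theorem 1 bounds the regret of dual mirror descent with an arbitrary spending schedule, and yields the asymptotic competitive ratio $1/(1+L)$. Their Theorem 2 shows that, for $L>e$, no algorithm beats $e(\ln L)/L$. Their Theorem 3 adds that a greedy procedure finds the best schedule. We reprove all three, keeping their numbering.

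To my knowledge, the proofs in [1] are the only previous ones. The closest other results are these.

- Balseiro, Lu and Mirrokni [2] proved Theorem 1 for a known horizon and the constant schedule.
- Two later analyses allow general schedules but do not give Theorem 1. The one in [3] assumes a single resource and bounded reward per unit consumed. The $\tilde O(\sqrt T)$ bound in [4] grows with the inverse of the smallest entry of the schedule.
- Alijani et al. [5] proved a $\log\log/\log$ impossibility bound in a different model, prophet inequalities with perishable items.

The simplifications are as follows.

| | Proof in [1] | Proof here |
|---|---|---|
| Theorem 1 | A lemma on a family of dual functions; a weighted average of the prices and Jensen's inequality; a separate bound on the optimum at that average; two optional-stopping arguments | Give each round a fixed share of the optimum, and multiply weak duality by that share |
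| Theorem 2 | Derandomization; sorting; a water-filling induction that maintains four invariants | One random horizon and one use of Hölder's inequality |
| Theorem 3 | An auxiliary extremal schedule; a first violation; a perturbation with case analysis | Induction on one scalar inequality |

No lemma of [1] is used. The only outside tools are calculus, conditional expectation and Hölder's inequality. Section 6 derives the competitive ratio and proves the new sharp asymptotics.

**Credit for ideas.** The proof of Theorem 1 keeps two devices from [1, 2]: mirror-descent regret, and a comparison price on the exhausted resource. Comparing with a benchmark round by round also occurs in [3, 4]. The random horizon in Theorem 2 is the easy direction of Yao's principle. It is also a probabilistic form of the summation by parts behind the classical Tomić–Weyl majorization inequality. The proof of Theorem 3 is a "greedy stays ahead" argument.

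## 2. Model

There are $m$ resources, with budget $B\in\mathbb R_{>0}^m$. Requests $(f_t,b_t,X_t)$ are i.i.d. from an unknown distribution. An action $x\in X_t$ earns $f_t(x)\in[0,\bar f]$ and consumes $b_t(x)\in[0,\bar b]^m$. The action $0\in X_t$ consumes nothing. No convexity is assumed. As in [1], the maxima below are attained and all choices are measurable.

An online algorithm sees request $t$ and then acts, keeping its total consumption at most $B$. It does not know the horizon $T$. Let $R_T$ be its reward in the first $T$ rounds. Let $\mathrm{OPT}_T$ be the best reward achievable in hindsight on these rounds with budget $B$. The horizons and the window ends $1\le\tau_1\le\tau_2$ are integers, and $L=\ln(\tau_2/\tau_1)$.

A *schedule* is a sequence $\lambda_1,\dots,\lambda_{\tau_2}\in\mathbb R_{\ge0}^m$ with $\sum_t\lambda_t\le B$, extended by zeros. For a horizon $T$, put

$$
\theta_t=\min\Big\{\frac1T,\ \min_j\frac{\lambda_{t,j}}{B_j}\Big\},
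\qquad
c(\lambda,T)=\sum_{t=1}^T\theta_t .
$$

This is the quantity $c(\vec\lambda,T)$ of [1], with the factor $1/T$ moved inside the sum.

## 3. The performance guarantee

Let $h$ be $\sigma$-strongly convex for $\|\cdot\|_1$, and either differentiable or essentially smooth. In the latter case the iterates start, and therefore stay, in the interior of its domain. Write $V(u,\mu)=h(u)-h(\mu)-\nabla h(\mu)\cdot(u-\mu)$.

**Algorithm 1 of [1].** Fix a schedule $\lambda$, a step size $\eta>0$ and initial prices $\mu_1\ge0$. In round $t$:

1. Choose $\tilde x_t\in\arg\max_{x\in X_t}\{f_t(x)-\mu_t\cdot b_t(x)\}$.
2. Play $\tilde x_t$ if the remaining budget allows it. Otherwise *refuse* it and play $0$.
3. Set $g_t=\lambda_t-b_t(\tilde x_t)$ and $\mu_{t+1}=\arg\min_{\mu\ge0}\{\eta\,g_t\cdot\mu+V(\mu,\mu_t)\}$.

Let $\bar\lambda=\max_{t,j}\lambda_{t,j}$, so that $\|g_t\|_\infty\le\bar b+\bar\lambda$. The textbook mirror-descent bound says that on every sample path, for all $n$ and all $u\ge0$,

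$$
\sum_{t\le n}(\mu_t-u)\cdot g_t\ \le\ \frac{(\bar b+\bar\lambda)^2}{2\sigma}\,\eta n+\frac{V(u,\mu_1)}{\eta}. \tag{1}
$$

For completeness, first-order optimality of $\mu_{t+1}$ and strong convexity give, respectively,

$$
\begin{aligned}
\eta\,g_t\cdot(\mu_{t+1}-u)&\le V(u,\mu_t)-V(u,\mu_{t+1})-V(\mu_{t+1},\mu_t),\\
\eta\,g_t\cdot(\mu_t-\mu_{t+1})&\le \eta^2\|g_t\|_\infty^2/(2\sigma)+V(\mu_{t+1},\mu_t).
\end{aligned}
$$

Adding these and summing over $t$ gives (1).

**Theorem 1.** *Fix $T\ge1$. Let $\rho=\min_jB_j/T$ and $U=\{0,(\bar f/\rho)e_1,\dots,(\bar f/\rho)e_m\}$. For every schedule $\lambda$, Algorithm 1 satisfies*

$$
\mathbb E\big[c(\lambda,T)\,\mathrm{OPT}_T-R_T\big]\ \le\
\frac{\bar f\,\bar b}{\rho}+\frac{(\bar b+\bar\lambda)^2}{2\sigma}\,\eta T+\frac1\eta\max_{u\in U}V(u,\mu_1).
$$

**Proof.** Let $W=\mathbb E\,\mathrm{OPT}_T\le T\bar f$. We account for the share $\theta_tW$ of each round. Let $N$ be the round of the first refusal, with $N=T$ if there is none.

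*Rounds up to $N$.* For fixed $\mu\ge0$, let $\varphi(\mu)=\mathbb E\max_x\{f_1(x)-\mu\cdot b_1(x)\}$. The action $0$ shows that $\varphi\ge0$. The hindsight optimum consumes at most $B$, so

$$
W\le T\varphi(\mu)+\mu\cdot B\qquad\text{for every }\mu\ge0 .
$$

Multiply by $\theta_t$, use $\theta_tT\le1$ and $\theta_tB\le\lambda_t$, and take $\mu=\mu_t$:

$$
\theta_tW\ \le\ \varphi(\mu_t)+\mu_t\cdot\lambda_t
\ =\ \mathbb E\big[f_t(\tilde x_t)+\mu_t\cdot g_t\ \big|\ \text{rounds }1,\dots,t-1\big].
$$

The equality holds because the earlier rounds determine $\mu_t$ and are independent of request $t$. They also determine whether $t\le N$. Hence

$$
\mathbb E\sum_{t\le N}\theta_tW\ \le\ \mathbb E\sum_{t\le N}\big(f_t(\tilde x_t)+\mu_t\cdot g_t\big). \tag{2}
$$

*Rounds after $N$.* If there is a refusal, some resource $j$ has $\sum_{t\le N}b_{t,j}(\tilde x_t)>B_j\ge\sum_{t\le T}\lambda_{t,j}$. Take $u=(\bar f/\rho)e_j$. Then $\theta_tW\le(\lambda_{t,j}/B_j)\,T\bar f\le u\cdot\lambda_t$, so

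$$
\sum_{N<t\le T}\theta_tW\ \le\ \sum_{N<t\le T}u\cdot\lambda_t\ \le\ -\sum_{t\le N}u\cdot g_t . \tag{3}
$$

If there is no refusal, (3) holds with $u=0$.

Adding (2) and the expectation of (3) gives

$$
c(\lambda,T)\,W\ \le\ \mathbb E\sum_{t\le N}f_t(\tilde x_t)+\mathbb E\sum_{t\le N}(\mu_t-u)\cdot g_t .
$$

The second sum is bounded on every path by (1). The first sum equals $R_T$ if there is no refusal. Otherwise it is at most $R_T+\bar f\le R_T+\bar f\bar b/\rho$, since a refusal forces $\bar b>\rho$. ∎

## 4. The impossibility theorem

Take one resource, any $B>0$ and any $r\in(0,1)$. Every request is the same, and the algorithm may know it in advance:

$$
f(x)=x^r,\qquad b(x)=x,\qquad X=[0,\max\{1,B/\tau_1\}].
$$

Even spending is optimal by concavity, so $\mathrm{OPT}_T=B^rT^{1-r}$ for $T\ge\tau_1$.

**Theorem 2.** *On this instance every online algorithm, randomized or not, satisfies*

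$$
\min_{\tau_1\le T\le\tau_2}\frac{\mathbb E R_T}{\mathrm{OPT}_T}\ \le\
\Big(1+(1-r)^{1/r}L+\ln\frac{\tau_1}{\tau_1+1}\Big)^{-r}.
$$

*If $L>e$ and $r=1-1/\ln L$, the right side is at most $e(\ln L)/L$.*

**Proof.** Define $p_1,\dots,p_{\tau_2}>0$ and $S$ by

$$
p_t^{\,r}=\begin{cases}\tau_1^{-r},&t\le\tau_1,\\ t^{1-r}-(t-1)^{1-r},&t>\tau_1,\end{cases}
\qquad S=\sum_{t\le\tau_2}p_t .
$$

Then $\mathrm{OPT}_T=B^r\sum_{t\le T}p_t^{\,r}$ throughout the window. For $t>\tau_1$, the mean value theorem gives

$$
(1-r)\,t^{-r}\le p_t^{\,r}\le(1-r)(t-1)^{-r}. \tag{4}
$$

So $\tau_1p_t$ is non-increasing and equals $1$ for $t\le\tau_1$. We can therefore draw a random horizon $H\in[\tau_1,\tau_2]$, independent of the algorithm, with

$$
\Pr(H\ge t)=(\tau_1p_t)^{1-r}.
$$

Let $x_1,\dots,x_{\tau_2}$ be the algorithm's actions when it runs for $\tau_2$ rounds, so that $\sum_tx_t\le B$. Under horizon $H$ it plays the first $H$ of them. By Hölder's inequality,

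$$
\mathbb E R_H=\tau_1^{1-r}\,\mathbb E\sum_tp_t^{1-r}x_t^{\,r}\ \le\ \tau_1^{1-r}B^rS^{1-r},
$$

whereas

$$
\mathbb E\,\mathrm{OPT}_H=\tau_1^{1-r}B^r\sum_tp_t^{1-r}p_t^{\,r}=\tau_1^{1-r}B^rS .
$$

Hence some $T$ in the window has $\mathbb ER_T\le S^{-r}\,\mathrm{OPT}_T$.

It remains to estimate $S$. Put $a=(1-r)^{1/r}\in(0,1)$ and $\delta=\ln\frac{\tau_1}{\tau_1+1}\in(-1,0)$. By (4),

$$
S\ \ge\ 1+a\sum_{\tau_1<t\le\tau_2}\frac1t\ \ge\ 1+a(L+\delta)\ \ge\ 1+aL+\delta\ >\ aL .
$$

This proves the first bound. For $r=1-1/\ln L$ we have $(aL)^r=(1-r)L^r=L/(e\ln L)$, which proves the second. ∎

The feasible actions $x_t=Bp_t/S$ have ratio exactly $S^{-r}$ at every horizon in the window. So the proof also recovers the exact value of the instance, which is the content of the water-filling lemma of [1].

## 5. The best schedule

Suppose we want $c(\lambda,T)\ge a_T$ for all $T$ in the window, where $a_T\in[0,1]$ is given. In [1], $a_T=\beta$ at a predicted horizon and $a_T=\gamma\le\beta$ elsewhere.

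**Algorithm 2 of [1].** After division by $B_j$, its update is the same for every resource $j$. Its output is therefore $\lambda^*_t=y_tB$, where $y$ is computed as follows. Start with $y=0$ and run stages $T=\tau_2,\tau_2-1,\dots,\tau_1$. In stage $T$, raise $y_1,y_2,\dots,y_T$ in turn to the level $1/T$, stopping as soon as $\sum_{t\le T}y_t\ge a_T$. The stage may stop at once, or partway through raising an entry.

**Theorem 3.** *The output satisfies $c(\lambda^*,T)\ge a_T$ throughout the window. Moreover, $\sum_t\lambda_t^*\le B$ if and only if some schedule meets all these requirements.*

**Proof.** Stage $T$ reaches its goal because $a_T\le1$, and it ends with all entries at most $1/T$. So $\sum_{t\le T}\min\{y_t,1/T\}\ge a_T$ at that point, and later stages only raise entries. This proves the first claim and the "only if" direction.

Conversely, let a schedule $\lambda'$ meet the requirements, and put $y'_t=\lambda'_{t,1}/B_1$. Then $\sum_ty_t'\le1$ and $\sum_{t\le T}\min\{y'_t,1/T\}\ge a_T$. Define

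$$
A_T=\sum_{t\le\tau_2}y_t\ \text{ after stage }T,
\qquad
A'_T=\sum_{t\le\tau_2}\min\{y'_t,1/T\}.
$$

We show $A_T\le A_T'$ by downward induction, starting from $A_{\tau_2+1}=0$.

If stage $T$ raises nothing, then $A_T=A_{T+1}\le A'_{T+1}\le A'_T$. Otherwise it ends with $\sum_{t\le T}y_t=a_T$. If all entries beyond $T$ are zero, then $A_T=a_T\le A_T'$.

In the remaining case, let $Q>T$ be the most recent stage that raised an entry beyond $T$. That stage left the first $T$ entries equal to $1/Q$, and the other entries have not changed since. Thus

$$
A_T-A_Q=a_T-\frac TQ\ \le\ \sum_{t\le T}\Big(\min\{y_t',\tfrac1T\}-\min\{y_t',\tfrac1Q\}\Big)\ \le\ A'_T-A'_Q .
$$

This completes the induction. Finally, $A_{\tau_1}\le A'_{\tau_1}\le1$. ∎

Schedules in [1] must also have $\lambda_1>0$. This changes nothing, since $y_1>0$ unless every $a_T$ is zero, and then every schedule meets the requirements.

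## 6. The competitive ratio

We use the asymptotic regime of [1]. The ratios $\tau_2/\tau_1$ and $B/\tau_1$ and the bounds $\bar f,\bar b$ are fixed, $\mathbb E\,\mathrm{OPT}_T\ge\kappa T$ for a fixed $\kappa>0$, and $\tau_1\to\infty$.

Take $h=\frac12\|\cdot\|_2^2$, $\mu_1=0$ and $\eta=\tau_2^{-1/2}$. For schedules with bounded $\bar\lambda$, the error in Theorem 1 is $O(\sqrt{\tau_1})$. Algorithm 1 then has competitive ratio at least $\min_Tc(\lambda,T)-O(\tau_1^{-1/2})$.

Part (a) below therefore contains the guarantee $1/(1+L)$ of [1]. Together, the two parts show that the optimal asymptotic competitive ratio is $(1+o(1))(\ln L)/L$ as $L\to\infty$.

**Theorem 4.**

*(a) Let $\ell\ge0$ solve $e^\ell=1+\ell+L$. There is a schedule with $\lambda_t\le B/\tau_1$ such that, throughout the window,*

$$
c(\lambda,T)\ \ge\ \frac{1+\ell}{1+\ell+L}\ \ge\ \frac1{1+L}.
$$

*The middle term is $(1+o(1))(\ln L)/L$.*

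*(b) For $L>e$ and $B=\tau_1$, there is a single-resource instance on which no online algorithm has competitive ratio above $(1+o(1))(\ln L)/L$. Its request and the $o(1)$ term depend only on $L$.*

**Proof of (a).** Let $\varepsilon=e^{-\ell}$ and

$$
\lambda_t=B\int_{t-1}^t\min\{1/\tau_1,\ \varepsilon/s\}\,ds .
$$

Integration gives $\sum_t\lambda_t=B\varepsilon(1+\ell+L)=B$. For $T$ in the window we have $1/T\le1/\tau_1$, so

$$
c(\lambda,T)\ \ge\ \int_0^T\min\{1/T,\ \varepsilon/s\}\,ds=\varepsilon(1+\ell)=\frac{1+\ell}{1+\ell+L}.
$$

As $L\to\infty$, we have $e^\ell\sim L$ and hence $\ell\sim\ln L$. ∎

**Proof of (b).** We again use a random horizon, in the spirit of [5]. Put

$$
q=\lceil L\rceil,\qquad M=\sqrt{\ln L}\in(1,q),\qquad n=\lfloor L/\ln q\rfloor .
$$

Every request has the actions $0$ and $q^{-i}$ for $0\le i\le n$, with $b(x)=x$, $f(0)=0$ and $f(q^{-i})=(M/q)^i$. The horizons $T_i=\tau_1q^i$ lie in the window. Playing $q^{-i}$ in every round shows that $\mathrm{OPT}_{T_i}\ge\tau_1M^i$. The case $i=0$ also shows that $\kappa=e^{-L}$ is admissible.

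Draw $H\in\{T_0,\dots,T_n\}$ with $\Pr(H\ge T_i)=M^{-i}$. Since $\Pr(H=T_i)\ge M^{-i}(1-1/M)$,

$$
\mathbb E\,\mathrm{OPT}_H\ \ge\ \tau_1(n+1)(1-1/M).
$$

A round in $(T_{i-1},T_i]$, where $T_{-1}=0$, is reached with probability $M^{-i}$. Every action $x$ satisfies

$$
M^{-i}f(x)\le x+Mq^{-i-1}.
$$

Indeed, the first term suffices when $x\ge q^{-i}$, and the second suffices otherwise. There are at most $\tau_1q^i$ such rounds, and total consumption is at most $\tau_1$. Hence $\mathbb ER_H\le\tau_1\big(1+(n+1)M/q\big)$. So some horizon has ratio at most

$$
\frac{1/(n+1)+M/q}{1-1/M}\ \le\ \frac{\ln q+M}{L\,(1-1/M)}=(1+o(1))\frac{\ln L}{L}. \qquad ∎
$$
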